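# A short proof of Roos's theorem on cohomology rings of 3-manifolds, and the case $b_1=11$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roos found closed oriented 3-manifolds with $b_1=12$ whose rational cohomology ring has an explicit transcendental Poincaré series. He also gave an example with $b_1=11$, supported by computer calculation, whose Yoneda algebra is not finitely generated. We prove both statements by hand. One Koszul complex replaces the formulas of Gulliksen, Bøgvad and Löfwall, and one short exact sequence handles the examples. The same sequence shows that the example with $b_1=11$ also has an explicit transcendental Poincaré series, as Roos conjectured.

## 0. Statement and comparison

Throughout, $k=\mathbf Q$. The Hilbert series of a graded vector space $V$ is written $V(z)$. For a connected graded algebra $H$, put
$$P_H(z)=\sum_i\dim\operatorname{Ext}^i_H(k,k)\,z^i .$$
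Set
$$\varphi(z)=\prod_{i\ge1}(1-z^i),\qquad J(z)=\sum_{\ell\ge0}\frac{z^{\ell(\ell-1)}}{(1-z)(1-z^2)\cdots(1-z^\ell)} .$$

**Theorem.** *There are closed oriented hyperbolic 3-manifolds $M_{12}$ and $M_{11}$, with first Betti numbers $12$ and $11$, whose rings $H=H^*(M;k)=H^*(\pi_1M;k)$ are generated in degree one and have the following properties.*

**(a)** *For $M_{12}$, the series $P_H$ is transcendental over $\mathbf C(z)$, and*
$$\frac z{P_H(z)}=(1+z)(1-2z)^2\varphi(z)-(1-5z+14z^2-5z^3+z^4).$$

**(b)** *For $M_{11}$, the algebra $\operatorname{Ext}^*_H(k,k)$ is not finitely generated.*

**(c)** *For $M_{11}$, the series $P_H$ is also transcendental, and*
$$\frac z{P_H(z)}=(1-z^2)\varphi(z)\bigl(1-z-z^2-z(1-z)J(z)\bigr)-(1-5z+12z^2-5z^3+z^4).$$

**Previous work.** The existence statements (a) and (b) form the main result of Roos [R2]. I know of no later proof. His argument for (a) has three steps.

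1. Take a quotient $R$ of an exterior algebra and compute the Hilbert series of its Koszul dual. For this he refers to the cocycle method of Löfwall–Roos [LR], their version of Anick's example [An].
2. Form the trivial extension of $R$ by the injective hull of $k$, and realize it by Sullivan's theorem.
3. Combine Gulliksen's formula for trivial extensions [Gu], Matlis duality, Bøgvad's formula for the Bass series [Bø], and Löfwall's formula [Lö].

Roos notes in [R2, §5] that not all skew-commutative versions of the results behind Bøgvad's formula had been proved. He deduces failure of finite generation for $b_1=12$ from [R1]. For $b_1=11$ he relies on a pattern in computed Betti numbers [R2, Remark 4.2]. The Hilbert series underlying (c), his "case 33", was computed through degree 33 and conjectured to be transcendental. No formula for it was found there.

**What is new.** The two Lie algebras used below are Roos's cases 12 and 33. Sections 1–4 prove (a) and (b) with no Bass series, Massey operations, Hopf algebra structure theory, extension cocycles or computer calculation. Section 5 proves the new statement (c), and is not needed for (a) or (b). Whether $11$ is the least possible Betti number is settled neither in [R2] nor here, and I do not redo that paper's tables or its further examples.

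**What is quoted.** Besides textbook homological algebra, we use three results.

* **Poincaré–Birkhoff–Witt (PBW).** Let $\mathfrak g$ be a positively graded Lie algebra, finite-dimensional in each degree. Then $U\mathfrak g$ is a domain, it is graded free on either side over $U\mathfrak p$ for each graded subalgebra $\mathfrak p$, and $1/U\mathfrak g(z)=\prod_i(1-z^i)^{\dim\mathfrak g_i}$.
* **Sullivan [Su].** Every alternating trilinear form on $\mathbf Z^b$ is the triple cup product form on $H^1$ of a closed oriented 3-manifold.
* **Myers [My].** Every closed oriented 3-manifold is homology cobordant to a hyperbolic one. Homology cobordant manifolds have isomorphic cohomology rings, and hyperbolic manifolds are aspherical.

## 1. Three lemmas

Let $\mathfrak g$ be the Lie algebra with generators $x_1,\dots,x_n$ of degree one, where $n\ge2$, and linearly independent quadratic relations
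$$r_j=\sum_{h<i}c^j_{hi}[x_h,x_i]\qquad(1\le j\le m),\qquad c^j_{hi}=-c^j_{ih}\in\mathbf Z .$$
In the free associative algebra we have $r_j=\sum_i r_{ji}x_i$, where $r_{ji}=\sum_h c^j_{hi}x_h$. Put $A=U\mathfrak g$. As for any graded algebra, the presentation gives an exact sequence of left modules
$$A^m\xrightarrow{\ (\gamma_j)\mapsto(\sum_j\gamma_jr_{ji})_i\ }A^n\xrightarrow{\ (\alpha_i)\mapsto\sum_i\alpha_ix_i\ }A\longrightarrow k\longrightarrow0. \tag{1}$$

Let $\mathfrak p\subset\mathfrak g$ be the subalgebra generated by $x_1,\dots,x_d$. Suppose that no relation involves a bracket $[x_h,x_i]$ with both $h,i>d$. Then $r_{ji}\in\mathfrak p$ for $i>d$. Let $W$ be the left $U\mathfrak p$-module with generators $\varepsilon_i$ ($i>d$) in degree one and relations $\sum_{i>d}r_{ji}\varepsilon_i=0$.

In practice, one obtains these relations from the $r_j$ by replacing $[x_h,x_i]$ with $x_h\varepsilon_i$ when $h\le d<i$, and dropping the other terms.

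**Lemma 1.** *There is an exact sequence*
$$0\to A\otimes_{U\mathfrak p}W\to A\otimes_{U\mathfrak p}k\to k\to0 .$$
*Consequently $1/A(z)=(1-W(z))/U\mathfrak p(z)$.*

*Proof.* The kernel of $A\otimes_{U\mathfrak p}k\to k$ is $A_+/\sum_{i\le d}Ax_i$. Sequence (1) is a presentation of $A_+$. Setting its first $d$ generators equal to zero leaves the presentation of $A\otimes_{U\mathfrak p}W$. By PBW, the functor $A\otimes_{U\mathfrak p}-$ multiplies Hilbert series by $A(z)/U\mathfrak p(z)$. This gives the formula. ∎

Join $h$ and $i$ by an edge when $\pm[x_h,x_i]$ is one of the relations. Call the presentation **connected** if this graph on $\{1,\dots,n\}$ is connected. The next lemma is the analogue of the familiar fact that connected graph groups are one-ended.

**Lemma 2.** *For a connected presentation, the following sequence is exact:*
$$0\longrightarrow A\xrightarrow{\ \gamma\mapsto(\gamma x_i)\ }A^n\xrightarrow{\ (\alpha_i)\mapsto(\sum_i\alpha_ir_{ji})_j\ }A^m. \tag{2}$$

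*Proof.* It is a complex because $\sum_ix_ir_{ji}=-r_j$. The first map is injective because $A$ is a domain.

Let $(\alpha_i)$ lie in the kernel of the second map. An edge $\{h,i\}$ gives $\alpha_ix_h=\alpha_hx_i$. Since $A$ is a free right module over the polynomial ring $k[x_h,x_i]$, we get $\alpha_h=\gamma x_h$ and $\alpha_i=\gamma x_i$ for some $\gamma$. Edges with a common vertex give the same $\gamma$, because $A$ is a domain. By connectedness, one $\gamma$ works for all $i$. ∎

**Lemma 3.** *Let $F\ne0$ be a power series converging for $|z|<1$, and put $z_\nu=e^{-1/\nu}$. If $F(z_\nu)$ tends to zero exponentially as the integer $\nu$ tends to infinity, then $F$ is transcendental over $\mathbf C(z)$.*

*Proof.* Otherwise $g_0+g_1F+\dots+g_dF^d=0$ for some polynomials $g_i$ with $g_0\neq0$. Then $g_0(z_\nu)$ tends to zero exponentially. This is impossible, since $g_0$ vanishes only to finite order at $1$. ∎

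We will use Lemma 3 with the estimate
$$0<\varphi(z_\nu)\le\prod_{\nu<i\le2\nu}(1-z_\nu^i)\le(1-e^{-2})^\nu. \tag{3}$$

## 2. From Lie algebras to 3-manifolds

**Proposition 4.** *For a connected presentation, there is a closed oriented hyperbolic 3-manifold with $b_1=n+m$ whose cohomology ring $H$ is generated in degree one and satisfies*
$$\frac z{P_H(z)}=\frac{1+z}{A(z)}-(1-nz+2mz^2-nz^3+z^4). \tag{4}$$
*If $\operatorname{Ext}^*_H(k,k)$ is finitely generated, then $H_3(\mathfrak g)=\operatorname{Tor}^A_3(k,k)$ is finite-dimensional.*

The ring $H$ is the trivial extension used in [R2]. The use of a Koszul complex follows an idea of Löfwall. The link with $\operatorname{Tor}_3$ goes back to Lemaire [Le] and Roos [R1].

*Proof.* **The ring.** Take the alternating 3-form on the basis $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_m$ that has value $c^j_{hi}$ on $(\xi_h,\xi_i,\eta_j)$, and is zero on basis triples not containing exactly one $\eta$. By Sullivan and Myers, it is realized by a hyperbolic manifold.

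Let $\omega\in H^3$ be the orientation class, and let $\xi_i^*,\eta_j^*$ be the Poincaré dual basis of $H^2$. Then
$$\xi_h\xi_i=\sum_jc^j_{hi}\eta_j^*,\qquad \eta_j\xi_h=\sum_ic^j_{hi}\xi_i^*,\qquad \eta_j\eta_l=0. \tag{5}$$
Thus $H=R\oplus I$, where $R=\operatorname{span}(1,\xi_i,\eta_j^*)$ is a subalgebra and $I=\operatorname{span}(\eta_j,\xi_i^*,\omega)$ is an ideal.

**The series.** Let $A^*$ be the graded dual of $A$, with $(x_if)(\gamma)=f(\gamma x_i)$. On the free left $H$-module $K=H\otimes A^*$, define
$$d(\theta\otimes f)=\sum_i\theta\xi_i\otimes x_if .$$
Give $H^p\otimes A_i^*$ homological degree $i$ and internal degree $p+i$. All complements below are chosen to respect both degrees.

By (5), the two summands of $K$,
$$R^0\otimes A^*\to R^1\otimes A^*\to R^2\otimes A^*\qquad\text{and}\qquad I^1\otimes A^*\to I^2\otimes A^*\to I^3\otimes A^*,$$
are, up to sign, the graded duals of $A^m\to A^n\to A$ in (1) and of $A\to A^n\to A^m$ in (2). Hence $K$ is a complex, and its homology is $k\oplus C\oplus C'$, where

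* $k=R^0\otimes A_0^*$;
* $C$ is a complement to the boundaries in $R^2\otimes A^*$;
* $C'$ is the space of cycles in $I^1\otimes A^*$.

Let $N$ be the kernel of the augmentation $K\to k$, and write $I^1\otimes A^*=C'\oplus D$. Both
$$N'=C\oplus(I\otimes A^*)\qquad\text{and}\qquad N''=D\oplus(I^{\ge2}\otimes A^*)$$
are subcomplexes of $N$. They are also $H$-submodules, because $H^{\ge1}N'\subset I^{\ge2}\otimes A^*\subset N''$. The inclusion $N'\subset N$ is a quasi-isomorphism, and $N''$ is acyclic. So, as a complex of $H$-modules, $N$ is quasi-isomorphic to
$$N'/N''=C\oplus C',$$
which has zero differential and trivial $H$-action.

Apply $\operatorname{Tor}^H(k,-)$ to the sequence of complexes $0\to N\to K\to k\to0$. The space $\operatorname{Tor}_i^H(k,K)=A_i^*$ has internal degree $i$. In
$$\operatorname{Tor}^H(k,N)=\operatorname{Tor}^H(k,k)\otimes(C\oplus C'),$$
internal degree always exceeds homological degree. The map $\operatorname{Tor}^H(k,N)\to\operatorname{Tor}^H(k,K)$ is therefore zero. Counting $C$ and $C'$ by homological degree, the long exact sequence gives
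$$P_H(z)=A(z)+z\bigl(C(z)+C'(z)\bigr)P_H(z).$$
The Euler characteristics of the two summands of $K$, taken in each internal degree, give
$$1+z^2C(z)=(1-nz+mz^2)A(z),\qquad C'(z)=(m-nz+z^2)A(z).$$
Substitution yields (4).

Since $1/A(z)=1-nz+mz^2+\cdots$, formula (4) gives $\dim\operatorname{Tor}_1^H(k,k)=n+m$. Hence $H^1$ generates $H$.

**Finite generation.** Since $R$ is a retract of $H$, the algebra $E=\operatorname{Ext}^*_R(k,k)$ is a quotient of $\operatorname{Ext}^*_H(k,k)$. It is the cohomology of the dual bar complex of $R$. By (5), this complex is the differential algebra
$$T=k\langle x_1,\dots,x_n,y_1,\dots,y_m\rangle,\qquad dx_i=0,\quad dy_j=r_j,$$
with Leibniz signs given by word length. Grade $T$ and $E$ by the number of letters $y$. Then $dT_1$ is the ideal of relations in $T_0$, so $E_0=A$. If $\operatorname{Ext}^*_H(k,k)$ is finitely generated, then $E_1$ is a finitely generated $A$-bimodule.

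Write an element of $T_1$ of word length $\ell+1$ as $\tau=\sum_j\gamma_jy_j+\sum_i\tau_ix_i$, with $\gamma_j\in T_0$ and $\tau_i\in T_1$. Then
$$d\tau=\sum_i\Bigl((-1)^\ell\sum_j\gamma_jr_{ji}+d\tau_i\Bigr)x_i .$$
So $\tau\mapsto(\gamma_j)\in A^m$ maps the cycles of $T_1$ onto the kernel $Z$ of the first map in (1). It kills boundaries, because for a boundary each $\gamma_j$ lies in $dT_1$.

The resulting surjection $E_1\to Z$ is left $A$-linear and kills $E_1A_+$. It therefore takes bimodule generators of $E_1$ to left module generators of $Z$. Thus (1) extends to a free resolution of finite rank in homological degree three, and $H_3(\mathfrak g)$ is finite-dimensional. ∎

## 3. Proof of (a)

Take generators $a,b,v,p,q$ and the seven relations
$$[a,p]=[p,v]=[v,b]=[b,q]=[q,a]=0,\qquad [b,p]=[v,q]=[a,v].$$
This presentation is connected. Let $\mathfrak p$ be generated by $a,b,v$. In Lemma 1, each of $a,b,v$ kills both generators of $W$. So $W(z)=2z$.

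Put $v_i=(\operatorname{ad}a)^iv$. The relations hold for the $3\times3$ matrix units
$$(a,b,v,p,q)=(e_{11},e_{12},e_{13},e_{23},e_{33}),$$
and every $v_i$ maps to $e_{13}$. Hence $v_i\ne0$ for all $i$.

The derivation $[-,q]$ kills $a$ and $b$ and sends $v_i$ to $v_{i+1}$. Applying it repeatedly to $[b,v]=0$ gives $[b,v_i]=0$. The derivation $[-,p]$ kills $a$ and every $v_i$ and sends $b$ to $v_1$. Applying it gives $[v_1,v_i]=0$ for all $i\ge0$. Now use the identity
$$[a,[v_j,v_i]]=[v_{j+1},v_i]+[v_j,v_{i+1}].$$
With $j=0$, induction on $i$ gives $[v_0,v_i]=0$. Induction on $j$ then gives $[v_j,v_i]=0$ for all $i,j$.

So the $v_i$ span an ideal of $\mathfrak p$ that has dimension one in each positive degree. The quotient is free on $a,b$, because setting $v=p=q=0$ maps $\mathfrak g$ onto that free Lie algebra. By PBW, $1/U\mathfrak p(z)=(1-2z)\varphi(z)$. Lemma 1 now gives
$$1/A(z)=(1-2z)^2\varphi(z).$$
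This is transcendental by (3) and Lemma 3. Proposition 4, with $n=5$ and $m=7$, proves (a). ∎

## 4. Proof of (b)

Take generators $u,v,a,w,s$ and the six relations
$$[s,a]=[a,u]=[u,v]=[v,w]=0,\qquad [w,u]=[a,v],\qquad [v,s]=[a,w].$$
This presentation is also connected. With the generators in the order listed, $A$ is Roos's algebra $R_{33}^!$. By Proposition 4, it suffices to show that $H_3(\mathfrak g)$ is infinite-dimensional.

**The subalgebra.** Let $\mathfrak p$ be generated by $u,v,a$, and again put $v_i=(\operatorname{ad}a)^iv$. The relations hold for
$$(u,v,a,w,s)=(e_{12},e_{13},-e_{33},-e_{23},e_{21}),$$
and every $v_i$ maps to $e_{13}$. Hence $v_i\neq0$.

The $v_i$ commute, by an argument due to Baumslag [Ba]. First, $[v_0,v_1]=[v,[w,u]]=0$, since $v$ commutes with $w$ and $u$. Next, $f=[u,s]$ commutes with $a$, and
$$[f,v]=[u,[s,v]]=-[u,[a,w]]=[a,[w,u]]=v_2 .$$
So $[f,v_i]=v_{i+2}$.

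Consider the linear map $k[t_1,t_2]\to\mathfrak g$ given by $t_1^it_2^j\mapsto[v_i,v_j]$. Its kernel contains $1$ and $t_2$. Applying $\operatorname{ad}a$ and $\operatorname{ad}f$ shows that the kernel is stable under multiplication by $t_1+t_2$ and by $t_1^2+t_2^2$. These generate the ring of symmetric polynomials, over which $1$ and $t_2$ span $k[t_1,t_2]$. Thus the map is zero.

Let $V$ be the span of the $v_i$, and put $\mathfrak s=ka\ltimes V$. We have shown that $V$ is abelian and
$$\mathfrak p=ku\times\mathfrak s,\qquad 1/U\mathfrak p(z)=(1-z)^2\varphi(z). \tag{6}$$

In the Chevalley–Eilenberg complex of $\mathfrak s$, the space $\Lambda^2V$ consists of cycles, and the space of 2-boundaries is $a\cdot\Lambda^2V$. For $i\ge1$, the dimension of $\Lambda^2V$ is $i-1$ in degree $2i$ and $i$ in degree $2i+1$. So $H_2(\mathfrak s)$ is nonzero in every odd degree $\ge3$. In particular, it is infinite-dimensional.

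**The module.** The module $W$ of Lemma 1 has generators $\beta,\sigma$, corresponding to $w,s$, and relations
$$u\beta=0,\qquad a\sigma=0,\qquad a\beta=v\sigma,\qquad v\beta=0. \tag{7}$$
Since $u$ is central in $\mathfrak p$, the submodule $uW$ is generated by $u\sigma$. This element is killed by $a$. It is also killed by $v$, since $vu\sigma=au\beta=0$.

There is a module map $W\to k[u]=U\mathfrak p\otimes_{U\mathfrak s}k$ with $\sigma\mapsto1$ and $\beta\mapsto0$. It shows that the elements $u^i\sigma$ are linearly independent. Therefore
$$uW=k[u]\,u\sigma\cong U\mathfrak p\otimes_{U\mathfrak s}k. \tag{8}$$

**The homology.** Give $u$ weight $1$, give $a,v$ weight $0$, and give $w,s,\beta,\sigma$ weight $-1$. All relations are homogeneous for this weight. Lemma 1 and Shapiro's lemma give a weight-preserving exact sequence
$$H_3(\mathfrak p;W)\to H_3(\mathfrak p)\to H_3(\mathfrak g).$$

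By (8), $H_3(\mathfrak p;uW)\cong H_3(\mathfrak s)$ has weight $0$. The module $W/uW$ has weight $-1$, and $\Lambda^3\mathfrak p$ has weights $0$ and $1$. So $H_3(\mathfrak p;W/uW)$ has weights $\le0$. It follows that $H_3(\mathfrak p;W)$ vanishes in weight $1$.

Hence the weight-one part of $H_3(\mathfrak p)$ injects into $H_3(\mathfrak g)$. By (6) and the Künneth formula, this part is $ku\otimes H_2(\mathfrak s)$, which is infinite-dimensional. This proves (b). ∎

## 5. Proof of (c)

We keep the Lie algebra of Section 4. By (6), (8) and Lemma 1, only the Hilbert series of $W/uW$ remains to be found.

Let $B=k[X_0,X_1,\dots]$, with $\deg X_i=i$ and with the derivation $\partial X_i=X_{i+1}$. Put $O=k[X_1,X_2,\dots]$ and $f_i=\partial^i(X_0^2)$.

**Claim 1.** *There is an isomorphism $W/uW\cong B/(f_0,f_1,\dots)$ that lowers degrees by one.*

*Proof.* Let $\mathfrak s$ act on $B$, with $a$ acting as $\partial$ and $v_i$ as multiplication by $X_{i+1}$. This identifies $UV$ with $O$, and $U\mathfrak s=\bigoplus_iOa^i$.

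The $U\mathfrak s$-module $W/uW$ is defined by the last three relations in (7). The module defined by $a\sigma=0$ and $a\beta=v\sigma$ alone is spanned over $O$ by $\sigma$ and $\beta$. So $\sigma\mapsto1$, $\beta\mapsto X_0$ identifies it with $O\oplus OX_0$.

The remaining relator $v\beta$ becomes $f_1/2$, which generates the submodule $\sum_{i\ge1}Of_i$. Since $B=O\oplus OX_0\oplus Bf_0$, we obtain
$$W/uW\cong B\Big/\Bigl(Bf_0+\sum_{i\ge1}Of_i\Bigr).$$
For $i\ge1$, apply $\partial^{\,i-1}$ to the identity $X_0f_1=2X_1f_0$. This gives $X_0f_i\in\sum_{j<i}Of_j$. So the denominator is an ideal, and it equals $(f_0,f_1,\dots)$. ∎

This quotient is the arc algebra of a double point, whose Hilbert series is known; see [FS] and [BMS]. For completeness we give the argument of Feigin and Stoyanovsky.

**Claim 2.** *The Hilbert series of $B/(f_0,f_1,\dots)$ is $J(z)$.*

*Proof.* Put $X(t)=\sum_iX_it^i/i!$, so that $X(t)^2=\sum_if_it^i/i!$. Consider the span of the monomials of $B$ with exactly $\ell$ factors. The map
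$$\lambda\mapsto\lambda\bigl(X(t_1)\cdots X(t_\ell)\bigr)$$
identifies its graded dual with the symmetric polynomials in $t_1,\dots,t_\ell$. The functional $\lambda$ kills the ideal exactly when its polynomial vanishes on $t_1=t_2$. For $\ell\le1$ there is no condition.

Such a polynomial is divisible by $\Delta=\prod_{i<j}(t_i-t_j)$. The quotient is alternating, so it is divisible by $\Delta$ again. The polynomials in question are therefore exactly the symmetric multiples of $\Delta^2$. Their Hilbert series is the $\ell$-th term of $J(z)$. ∎

By (8) and the two claims, $W(z)=z^2/(1-z)+zJ(z)$. Lemma 1 and (6) give
$$\frac1{A(z)}=(1-z)\,\varphi(z)\bigl(1-z-z^2-z(1-z)J(z)\bigr). \tag{9}$$
Proposition 4, with $n=5$ and $m=6$, now gives the formula in (c).

The series $J$ converges for $|z|<1$, and
$$\varphi(z)J(z)=\sum_{\ell\ge0}z^{\ell(\ell-1)}\prod_{i>\ell}(1-z^i).$$
At $z=z_\nu$ all terms are positive. Each term with $\ell\le\nu$ is at most $(1-e^{-2})^\nu$, by the last inequality in (3). Each term with $\ell>\nu$ is at most $e^{-\ell}$. Hence
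$$\varphi(z_\nu)J(z_\nu)\le(\nu+1)(1-e^{-2})^\nu+e^{-\nu}.$$
Together with (3), this shows that (9) tends to zero exponentially along $z_\nu$. By Lemma 3 it is transcendental, and by (4) so is $P_H$. This proves (c). ∎

**A check, not used in the proof.** The series $J$ is the sum of the two Rogers–Ramanujan series. By the Rogers–Ramanujan identities and Jacobi's triple product, (9) becomes
$$\frac1{(1-z)^2A(z)}=\frac{1-z-z^2}{1-z}\,\varphi(z)-z\sum_{j\in\mathbf Z}(-1)^j\bigl(z^{j(5j-1)/2}+z^{j(5j-3)/2}\bigr).$$
The right side begins $1-3z-z^2+z^3+2z^4+3z^5+z^6+\cdots$. It agrees with all the coefficients, through $z^{33}$, that Roos computed in [R2, §4].
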